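# A short proof of the Kawakami–Takeda expansion for nonlinear damped waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawakami and Takeda proved weighted estimates and large-time expansions of arbitrary order for $u_{tt}-\Delta u+u_t=F(u)$ in dimensions $N\le 3$. We give a short proof of both results, including global existence and all the linear theory. The linear estimates follow from Plancherel's theorem, finite propagation speed and Taylor's formula. The nonlinear expansion follows from one scalar recursion. The proof also gives weighted error bounds and covers the whole range $p>1+2/N$.

## 1. Introduction

Let $N\in\{1,2,3\}$, $p>1+2/N$ and $A=\frac N2(p-1)-1>0$. We consider
$$u_{tt}-\Delta u+u_t=F(u),\qquad (u,u_t)|_{t=0}=(u_0,u_1),$$
on $\mathbb R^N$, where $F(0)=0$ and $|F(a)-F(b)|\le C_F(|a|^{p-1}+|b|^{p-1})|a-b|$.

### 1.1. Previous results

Decay estimates go back to Matsumura [M]. The $L^p$–$L^q$ theory and the leading Gaussian profile for $N=1,2,3$ are in [MN], [HO] and [N], respectively. Expansions beyond the leading term were obtained by Gallay–Raugel [GR] for $N=1$ and by Kawakami–Ueda [KU]. Kawakami and Takeda [KT, Theorems 2.1 and 2.2] reached every order, assuming $p\ge2$ when $N=3$.

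To my knowledge, theirs is the only published proof of the full result. It has four components:

1. the $L^p$–$L^q$ estimates and global existence theorems of [MN, HO, N];
2. Takeda's higher-order linear expansion and weighted $L^1$ estimates [T];
3. the parabolic expansion theory of Ishige–Kawakami–Kobayashi [IKK];
4. weighted $L^\infty$ estimates, proved dimension by dimension from the explicit Bessel-type kernels.

Later work treats related problems. Michihisa [Mi] and Sobajima [S] obtain linear expansions in $L^2$ and in Hilbert spaces. Kusaba–Ozawa [KO] give a direct approach to weighted estimates for the semilinear heat equation. Georgiev–Kita [GK] prove weighted pointwise estimates for damped waves in $\mathbb R^3$ from the Bessel representation.

### 1.2. Definitions

Let $S_0(t),S_1(t)$, called $K_0(t),K_1(t)$ in [KT], be the Fourier multipliers with symbols
$$\widehat S_i=e^{-t/2}c_i(|\xi|^2-\tfrac14),\qquad c_0(\zeta)=\cos(t\sqrt\zeta),\qquad c_1(\zeta)=\frac{\sin(t\sqrt\zeta)}{\sqrt\zeta}.$$
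Put $f_0=u_0$, $f_1=\frac12u_0+u_1$, and
$$u_{\rm lin}(t)=S_0(t)f_0+S_1(t)f_1,\qquad \mathcal IG(t)=\int_0^tS_1(t-s)G(s)\,ds.$$
A *solution* is a function $u\in C([0,\infty);L^1)\cap L^\infty(0,\infty;L^\infty)$ with $u=u_{\rm lin}+\mathcal IF(u)$.

Fix a real number $K\ge0$, and write $\|f\|_{L^q_k}=\|(1+|x|)^kf\|_{L^q}$. Let
$$g(x,t)=(4\pi(1+t))^{-N/2}e^{-|x|^2/(4(1+t))},\qquad g_\alpha=\frac{(-1)^{|\alpha|}}{\alpha!}\partial_x^\alpha g.$$
For $f\in L^1_K$ and $|\alpha|\le K$, define recursively
$$M_\alpha(f,t)=\int x^\alpha f\,dx-\sum_{\beta\le\alpha,\ \beta\ne\alpha}M_\beta(f,t)\int x^\alpha g_\beta(x,t)\,dx.$$
Set $Q(t)f=\sum_{|\alpha|\le K}M_\alpha(f,t)g_\alpha(t)$ and $P(t)=I-Q(t)$.

With $\phi(r)=4(1+\sqrt{1-4r})^{-2}$, define $\Phi_{\ell,m}$ and $\Psi_n$ by the Taylor series
$$e^{-y\phi(r)}=\sum_{\ell,m\ge0}\Phi_{\ell,m}(-y)^\ell r^m,\qquad (1-4r)^{-1/2}=\sum_{n\ge0}\Psi_nr^n. \tag{1}$$
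The approximations of [KT] are
$$\begin{aligned}U_{\rm lin}(t)={}&\frac12\sum_{|\alpha|+2(\ell+m)\le K}\Phi_{\ell,m}M_\alpha(f_0,0)\,(-t)^\ell(-\Delta)^{2\ell+m}g_\alpha(t)\\&+\sum_{|\alpha|+2(\ell+m+n)\le K}\Phi_{\ell,m}\Psi_nM_\alpha(f_1,0)\,(-t)^\ell(-\Delta)^{2\ell+m+n}g_\alpha(t)\end{aligned}\tag{2}$$
and, starting from $U_{-1}=0$,
$$U_j=U_{\rm lin}+\mathcal I\big[QF(u)+PF(U_{j-1})\big],\qquad j\ge0. \tag{3}$$
Inside $\mathcal I$, the operators $P$ and $Q$ are taken at the integration time $s$.

**The norm.** Fix $L\in[0,K]$ and let $X=L^1_K\cap L^\infty_L$, with the sum norm. Throughout,
$$\tau=\sqrt{1+t},\qquad w_t(x)=1+|x|/\tau,\qquad D_\lambda f(x)=\lambda^Nf(\lambda x).$$
We measure functions at time $t$ by
$$\|f\|_t:=\|D_\tau f\|_X=\|w_t^Kf\|_{L^1}+\tau^N\|w_t^Lf\|_{L^\infty}.$$
Since $1+|x|\le\tau w_t$, Hölder's inequality gives
$$\|f\|_{L^q_k}\le(1+t)^{\frac k2-\frac N2(1-\frac1q)}\|f\|_t\qquad(1\le q\le\infty,\ 0\le k\le L). \tag{4}$$
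Finally, let $d=[N/2]$ and
$$E=\sum_{|\beta|\le d}\|\partial^\beta u_0\|_X+\|u_1\|_X.$$
We write $E_0$ for this quantity when $K=L=0$.

### 1.3. The result

**Theorem.**

**(i)** *There is $\varepsilon=\varepsilon(N,p,C_F)>0$ such that, if $E_0\le\varepsilon$, there is a unique solution $u$. It satisfies*
$$\|u(t)\|_{L^q}\le CE_0(1+t)^{-\frac N2(1-\frac1q)}\qquad(1\le q\le\infty).$$

**(ii)** *Let $E<\infty$, and let $u$ be any solution with $\Lambda:=\sup_{t\ge0}(1+t)^{N/2}\|u(t)\|_{L^\infty}<\infty$. Then $u\in C([0,\infty);L^1_K)$ and*
$$\sup_{t\ge0}\|u(t)\|_t\le CE\exp(C\Lambda^{p-1}),$$
*where $C$ does not depend on $u$ or the data.*

**(iii)** *Under the hypotheses of* (ii), *let $j\ge0$. Then $\sup_t\|U_j(t)\|_t<\infty$, even with $L$ replaced by $K$. As $t\to\infty$,*
$$\|u(t)-U_j(t)\|_t=\begin{cases}O(t^{-(j+1)A})&\text{if }(j+1)A<K/2,\\ O(t^{-K/2}\log t)&\text{if }(j+1)A=K/2,\\ o(t^{-K/2})&\text{if }(j+1)A>K/2.\end{cases}$$

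By (4), parts (i) and (ii) with $L=K$ give [KT, Theorem 2.1], with only $E_0$ required to be small. Part (iii) with $L=0$ gives both assertions of [KT, Theorem 2.2], with no smallness and no $L^\infty$ weight on the data.

Two slips in the arXiv statement of [KT] should be noted. The factor $1/\ell!$ in its definition of $\Psi_n$ must be $1/n!$, as in (1). Also, when $K>N$, its assertion $u\in L^\infty(0,\infty;L^\infty_K)$ must be read locally in time, because the bound $(1+t)^{(K-N)/2}$ is attained (see the final remark).

### 1.4. What is new

The main contribution is the proof, which assumes none of the four components above. Besides elementary analysis, it uses only the classical solution formulas for the free wave equation. There are three simplifications.

- After the slow mode and the wave front are removed, each symbol is exponentially small in $L^2$. Finite propagation speed turns this into bounds in every weighted $L^1$ space. No Bessel functions or multiplier theorems are needed.
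- We estimate the slow mode directly on functions with vanishing moments. The Duhamel term is never compared with a heat flow, and (2) arises as a Taylor polynomial.
- One norm controls the solution, the approximations and the errors, so the iteration reduces to a scalar inequality.

The last point also strengthens the result. The errors are bounded in weighted norms, and the range $N=3$, $5/3<p<2$ is included. In [KT, (6.25)], the condition $p\ge2$ is needed to bound a weighted nonlinear difference by an unweighted error. That step does not arise here.

Several ideas are borrowed. The projection $P$ and the scheme (3) come from [IIK, IKK, KT], the wave-front terms from [N], and scaling variables for damped waves from [GR]. Expanding a kernel against moments is classical [DZ]; a weighted version is [IK, Lemma 3.2]. Combining $L^2$ bounds with finite propagation speed is a familiar device in spectral theory [CGT].

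## 2. Properties of the norm

For $0\le s\le t$, write $\sigma=\sqrt{1+s}$ and $\rho=\sqrt{1+t-s}$. Then
$$\max(\rho,\sigma)\le\tau\le\sqrt2\max(\rho,\sigma),\qquad \tau\le\rho\sigma. \tag{5}$$
Call a family of finite measures $(\nu(t))_{t\ge0}$ *negligible* if
$$\int(1+|x|)^k\,d|\nu(t)|\le C_k(1+t)^{-k}\qquad\text{for all }k,t\ge0.$$

**Lemma 1.** *Let $0\le s\le t$.*

(a) $\|h*f\|_t\le C\|h\|_{t-s}\|f\|_s$.

(b) *If $\nu$ is negligible, then $\|\nu(t-s)*f\|_t\le C(\sigma/\tau)^{K+1}\|f\|_s$.*

(c) *The moments of $P(s)f$ of order at most $K$ vanish, and $\|Q(s)f\|_s\le C\|w_s^Kf\|_{L^1}$. In particular, $\|P(s)f\|_s\le C\|f\|_s$.*

*Proof.* (a) We have $w_t(x+z)\le w_{t-s}(x)w_s(z)$, so
$$w_t^k|h*f|\le(w_{t-s}^k|h|)*(w_s^k|f|)\qquad(k\ge0).$$
Taking $k=K$ bounds the $L^1$ part. For the $L^\infty$ part take $k=L$. If $\rho\ge\sigma$, put the first factor in $L^\infty$ and the second in $L^1$; otherwise do the reverse. Then use (5) and $L\le K$.

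(b) Since $w_t(x+z)\le(1+|z|)w_s(x)$,
$$\|f(\cdot-z)\|_t\le(1+|z|)^K(\tau/\sigma)^N\|f\|_s.$$
Integrating against $|\nu(t-s)|$ gives the bound $C\rho^{-N-K-1}(\tau/\sigma)^N\|f\|_s$. Now use $\rho\ge\tau/\sigma$.

(c) By integration by parts, $\int x^\alpha g_\beta\,dx$ vanishes unless $\beta\le\alpha$, and equals $1$ if $\beta=\alpha$. The recursion for $M_\alpha$ therefore says that $Q(s)f$ is the unique linear combination of the $g_\alpha(s)$, $|\alpha|\le K$, having the same moments as $f$ up to order $K$. Since $D_\sigma g_\alpha(s)=\sigma^{-|\alpha|}g_\alpha(0)$, uniqueness gives $D_\sigma Q(s)=Q(0)D_\sigma$. The estimate follows because $Q(0)$ is bounded from $L^1_K$ to $X$. ∎

## 3. The linear equation

### 3.1. The slow mode

Write $r=|\xi|^2$. For $r<1/4$, the roots of $\lambda^2+\lambda+r=0$ are $\lambda_\pm=\frac12(-1\pm\sqrt{1-4r})$, and
$$\widehat S_i=a_i(r)\big(e^{t\lambda_+}+(-1)^ie^{t\lambda_-}\big),\qquad a_0=\tfrac12,\quad a_1=(1-4r)^{-1/2}.$$
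Moreover, $\lambda_+=-r-\lambda_+^2=-r-r^2\phi(r)$.

Choose a smooth function $\chi$ equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac15,\infty)$. Define the kernels $h_i(t)$ and the functions $B_i$ by
$$\widehat h_i(t,\xi)=\chi(r)a_i(r)e^{t\lambda_+}=B_i(tr^2,r)e^{-tr},\qquad B_i(y,r)=\chi(r)a_i(r)e^{-y\phi(r)}.$$
Let $\mathcal B$ be the class of smooth functions on $[0,\infty)^2$ that are bounded together with each derivative. Since $\phi\ge1$, both $B_i$ and $e^rB_i$ belong to $\mathcal B$.

For a function $b(y,r)$, let $b[t]$ be the multiplier with symbol $b(t|\xi|^4,|\xi|^2)$. If $b\in\mathcal B$ and $\ell,m\ge0$ are integers, then
$$\Big\{\tau^{2(\ell+m)+|\alpha|}D_\tau\big((y^\ell r^mb)[t]\,g_\alpha(t)\big)\Big\}_{t\ge0}\quad\text{is bounded in the Schwartz space }\mathcal S. \tag{6}$$
Indeed, with $\theta=t/(1+t)$, the Fourier transform of this function is
$$\theta^\ell|\xi|^{4\ell+2m}\,b\big(\tau^{-2}\theta|\xi|^4,\tau^{-2}|\xi|^2\big)\,\widehat g_\alpha(\xi,0).$$
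Since $\theta,\tau^{-2}\in[0,1]$, every derivative of the factor in front of $\widehat g_\alpha$ has a polynomial bound independent of $t$. This proves (6).

As $h_i(t)=(e^rB_i)[t]\,g(t)$, we obtain in particular
$$\{D_\tau h_i(t)\}_{t\ge0}\text{ is bounded in }\mathcal S,\qquad\text{so}\quad \|h_i(t)\|_t\le C. \tag{7}$$

### 3.2. The remainder is negligible

**Lemma 2.** *There are negligible families $\nu$ and $\nu_\beta$ such that*
$$S_1(t)f=h_1(t)*f+\nu(t)*f,\qquad S_0(t)f=h_0(t)*f+\sum_{|\beta|\le d}\nu_\beta(t)*\partial^\beta f.$$

*Proof.* Let $W(t)$ be the free wave propagator, with symbol $c_1(r)$. The formulas of d'Alembert, Poisson and Kirchhoff say that
$$W(t)f(x)=t\int f(x-tz)\,d\mu(z),$$
where $\mu$ is a probability measure on the closed unit ball. Hence
$$W'(t)f(x)=\int\big(f(x-tz)-tz\cdot\nabla f(x-tz)\big)\,d\mu(z).$$
For $N=1$ this is simply $\frac12(f(x+t)+f(x-t))$. Thus the operators
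$$Z_1=e^{-t/2}W,\qquad Z_0=e^{-t/2}\big(W'+\tfrac t8W\big)$$
have the form claimed for the remainders. Their measures are supported in $|x|\le t$ and have total variation at most $C(1+t)^2e^{-t/2}$, so they are negligible.

Identify multipliers with their kernels, and set $R_i=S_i-Z_i-h_i$. It remains to show that $R_i$ is negligible. We first check that
$$|\widehat R_i(t,\xi)|\le Ce^{-t/8}(1+|\xi|^2)^{-1}. \tag{8}$$

For $r\le1$ we have $|\widehat Z_i|\le C(1+t)^2e^{-t/2}$, and there are two cases.

- If $r\le\frac18$, then $|\widehat S_i-\widehat h_i|=a_ie^{t\lambda_-}\le Ce^{-t/2}$.
- If $\frac18\le r\le1$, then $|\widehat h_i|\le Ce^{-t/8}$ and $|\widehat S_i|\le(1+t)e^{-t/2+t/\sqrt8}\le Ce^{-t/8}$.

For $r\ge1$, use $c_0'=-\frac t2c_1$ and the bound $|c_1'(\zeta)|\le t/\zeta$ for $\zeta>0$. Taylor's formula gives
$$\begin{aligned}e^{t/2}|\widehat R_1|&=|c_1(r-\tfrac14)-c_1(r)|\le Ct/r,\\ e^{t/2}|\widehat R_0|&=|c_0(r-\tfrac14)-c_0(r)+\tfrac14c_0'(r)|\le Ct^2/r.\end{aligned}$$
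This proves (8).

Since $N\le3$, the right side of (8) is square integrable. By Plancherel's theorem, $R_i(t)$ is a function with $\|R_i(t)\|_{L^2}\le Ce^{-t/8}$. The Cauchy–Schwarz inequality yields
$$\int_{|x|\le1+t}(1+|x|)^k|R_i|\,dx\le C_k(1+t)^{k+N/2}e^{-t/8}.$$

The kernel of $S_i(t)$ is supported in $|x|\le t$. This is finite propagation speed: for a smooth solution $v$ of the homogeneous damped equation, the local energy $\int_{|x-x_0|<t_0-t}(v_t^2+|\nabla v|^2)\,dx$ is nonincreasing. Hence $R_i=-h_i$ for $|x|>1+t=\tau^2$. Substituting $x=\tau z$ and using (7), we get
$$\int_{|x|>1+t}(1+|x|)^k|R_i|\,dx\le\tau^{-2k}\int_{|z|>\tau}(1+|z|)^{4k}|D_\tau h_i(t)|\,dz\le C_k(1+t)^{-k}.\qquad∎$$

### 3.3. The three linear estimates

**Proposition 3.** *Let $0\le s\le t$, $f\in X$ and $E<\infty$.*

(a) $\|S_1(t-s)f\|_t\le C\|f\|_s$ *and* $\|u_{\rm lin}(t)\|_t\le CE$.

(b) $\tau^K\|S_1(t-s)P(s)f\|_t\le C\sigma^K\|f\|_s$. *For fixed $s$ and $f$, the left side tends to $0$ as $t\to\infty$.*

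(c) $\tau^K\|u_{\rm lin}(t)-U_{\rm lin}(t)\|_t\to0$ *as* $t\to\infty$.

*Proof.* (a) Combine Lemma 2, (7) and Lemma 1(a),(b).

(b) Put $\tilde f=P(s)f$. By Lemma 1(b),(c), the negligible part of $S_1$ satisfies both claims. We prove them for $h_i(t-s)*\tilde f$, for both $i=0$ and $i=1$.

If $t\le2s$, then $\tau\le\sqrt2\sigma$, and Lemma 1(a) gives the bound.

If $t>2s$, then $1\le\tau/\rho\le\sqrt2$. By (7), the function $H=D_\tau h_i(t-s)$ stays in a fixed bounded subset of $\mathcal S$. Translation by $z$ has norm at most $(1+|z|)^K$ on $X$. Therefore
$$\Big\|H(\cdot-z)-\sum_{|\alpha|\le K}\frac{(-z)^\alpha}{\alpha!}\partial^\alpha H\Big\|_X\le C|z|^K\min(1,|z|^\delta),\qquad\delta=[K]+1-K>0.$$
For $|z|\le1$ this is Taylor's formula, and for $|z|\ge1$ it is the triangle inequality. Now
$$D_\tau\big(h_i(t-s)*\tilde f\big)=\int H(\cdot-z/\tau)\,\tilde f(z)\,dz,$$
and the Taylor polynomial integrates to zero against $\tilde f$. Thus
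$$\tau^K\|h_i(t-s)*\tilde f\|_t\le C\int|z|^K\min\big(1,|z/\tau|^\delta\big)\,|\tilde f(z)|\,dz.$$
The right side is at most $C\sigma^K\|\tilde f\|_s\le C\sigma^K\|f\|_s$. It tends to $0$ by dominated convergence.

(c) By Lemmas 2 and 1(b), replacing $S_i(t)f_i$ by $h_i(t)*f_i$ costs $O(\tau^{-K-1})$ in $\|\cdot\|_t$. By the proof of (b), then replacing $f_i$ by $Q(0)f_i$ costs $o(\tau^{-K})$. What remains of $u_{\rm lin}(t)$ is
$$\sum_{i=0,1}h_i(t)*Q(0)f_i=\sum_{i=0,1}\ \sum_{|\alpha|\le K}M_\alpha(f_i,0)\,B_i[t]\,g_\alpha(t).$$
In the term indexed by $\alpha$, replace $B_i$ by its Taylor polynomial at $(0,0)$ of total degree $J=[(K-|\alpha|)/2]$. By (1), and because $((-y)^\ell r^m)[t]=(-t)^\ell(-\Delta)^{2\ell+m}$, the result is exactly (2).

The integral form of the Taylor remainder is $\sum_{\ell+m=J+1}y^\ell r^mb_{\ell m}$ with $b_{\ell m}\in\mathcal B$. By (6), this last replacement costs $O(\tau^{-2J-2-|\alpha|})$. Since $2J+2+|\alpha|>K$, the claim follows. ∎

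*Continuity in time.* By Lemma 2, the operators $S_1(t):L^1_K\to L^1_K$ and $S_0(t):W^{d,1}_K\to L^1_K$ are bounded locally uniformly in $t$. Here $W^{d,1}_K$ consists of the functions whose derivatives of order at most $d$ lie in $L^1_K$. The operators depend continuously on $t$ on the dense subspace $\mathcal S$, so they are strongly continuous.

Consequently $u_{\rm lin}\in C([0,\infty);L^1_K)$. The same holds for $\mathcal IG$ whenever $G$ is measurable and $\|G(s)\|_s$ is locally bounded. For such $G$, Minkowski's inequality and Proposition 3(a) give
$$\|\mathcal IG(t)\|_t\le C\int_0^t\|G(s)\|_s\,ds. \tag{9}$$

## 4. Proof of the theorem

Since $\|v\|_{L^\infty}^{p-1}\le(1+s)^{-1-A}\|v\|_s^{p-1}$, the hypothesis on $F$ gives
$$\|F(v)-F(\tilde v)\|_s\le C_F(1+s)^{-1-A}\big(\|v\|_s^{p-1}+\|\tilde v\|_s^{p-1}\big)\|v-\tilde v\|_s. \tag{10}$$

**Proof of (i).** Take $K=L=0$. Let $Y$ be the Banach space of $v\in C([0,\infty);L^1)$ with $\|v\|_Y=\sup_t\|v(t)\|_t<\infty$. By Proposition 3(a), (9) and (10), the map $\Gamma v=u_{\rm lin}+\mathcal IF(v)$ satisfies
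$$\|\Gamma0\|_Y\le C_0E_0,\qquad\|\Gamma v-\Gamma\tilde v\|_Y\le C\big(\|v\|_Y^{p-1}+\|\tilde v\|_Y^{p-1}\big)\|v-\tilde v\|_Y.$$
For small $E_0$, it maps the closed ball of radius $2C_0E_0$ into itself with Lipschitz constant at most $\frac12$. Its fixed point is a solution, and (4) gives the decay estimate.

Any two solutions are bounded, and $F$ is Lipschitz on bounded sets. Gronwall's inequality in $L^1$ therefore gives uniqueness.

**Proof of (ii).** Put $V=F(u)/u$, with $V=0$ where $u=0$. Then $\|V(s)\|_{L^\infty}\le C_F\Lambda^{p-1}(1+s)^{-1-A}$, and $u$ solves the linear equation
$$u=u_{\rm lin}+Tu,\qquad Tv=\mathcal I(Vv).$$
Iterating (9), we find
$$\|T^nv(t)\|_t\le\frac1{n!}\Big(C\int_0^t\|V(s)\|_{L^\infty}\,ds\Big)^n\sup_{s\le t}\|v(s)\|_s\le\frac{(C\Lambda^{p-1})^n}{n!}\sup_{s\le t}\|v(s)\|_s.$$
Apply this first to $v=u$ with $K=L=0$. It shows that $T^nu(t)\to0$ in $L^1$, so $u=\sum_{n\ge0}T^nu_{\rm lin}$.

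Apply it next to $v=u_{\rm lin}$ with the given $K$ and $L$. Summing over $n$ gives the asserted bound. The series converges in $L^1_K$ locally uniformly in $t$, which gives continuity.

**Proof of (iii).** We first bound $U_j$ in the strongest norm, the one with $L=K$. By (6) with $b=1$, the norm $\|U_{\rm lin}(t)\|_t$ is bounded. Lemma 1(c) and the $L^1$ part of (ii) give
$$\|Q(s)F(u(s))\|_s\le C\|w_s^KF(u(s))\|_{L^1}\le C(1+s)^{-1-A}.$$
If $\|U_{j-1}(s)\|_s$ is bounded, then Lemma 1(c) and (10) give a bound of the same form for $P(s)F(U_{j-1}(s))$. By (3), (9) and induction, $\sup_t\|U_j(t)\|_t<\infty$ for every $j$.

Return to the given $L$. Since $P+Q=I$,
$$u-U_j=u_{\rm lin}-U_{\rm lin}+\mathcal I\big[P\big(F(u)-F(U_{j-1})\big)\big].$$
Put $e_j(t)=\tau^K\|u(t)-U_j(t)\|_t$, which is locally bounded, and
$$I_j(t,s)=\tau^K\big\|S_1(t-s)P(s)\big(F(u(s))-F(U_{j-1}(s))\big)\big\|_t.$$
Proposition 3(b),(c) and (10) give, for $j\ge0$,
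$$e_j(t)\le o(1)+\int_0^tI_j(t,s)\,ds,\qquad I_j(t,s)\le C_j(1+s)^{-1-A}e_{j-1}(s). \tag{11}$$
Moreover, $I_j(t,s)\to0$ as $t\to\infty$ for each fixed $s$.

Let $\kappa_j=K/2-(j+1)A$. The assertion to be proved is
$$e_j(t)=O(t^{\kappa_j})\ \text{ if }\kappa_j>0,\qquad e_j(t)=O(\log t)\ \text{ if }\kappa_j=0,\qquad e_j(t)=o(1)\ \text{ if }\kappa_j<0.$$
It holds for $j=-1$ by (ii), since $\kappa_{-1}=K/2\ge0$. Assume it for $j-1$.

- If $\kappa_j\ge0$, then $\kappa_{j-1}>0$, so the majorant in (11) is at most $C(1+s)^{\kappa_j-1}$. Integration gives the assertion.
- If $\kappa_j<0$, the majorant is $O(s^{\kappa_j-1})$ or $O(s^{-1-A}\log s)$ at infinity. It is therefore integrable on $(0,\infty)$, and dominated convergence gives $e_j(t)\to0$.

This completes the proof. ∎

**Remark.** Take $F=0$, $u_0=0$ and $u_1=\eta g(0)$ with $\eta>0$. Part (iii) with $K=L=0$ gives $D_\tau u(t)\to\eta g(0)$ in $L^\infty$. For large $t$ we thus have $u\ge c\tau^{-N}$ on $\tau\le|x|\le2\tau$, and hence $\|u(t)\|_{L^\infty_k}\ge c(1+t)^{(k-N)/2}$. So the weighted $L^\infty$ bound is sharp, and boundedness in $L^\infty_K$ uniformly in time holds in general only for $K\le N$.
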